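\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Safe}{\operatorname{Safe}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tf}{\textsc{Trim-Flood}}

\begin{document}
\title{Byzantine Consensus and Optimization on Digraphs without Exponential Loss:\\ Lower Bounds, Optimal Time, and Optimal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The directed networks on which local trimming rules tolerate Byzantine nodes were characterized in 2012. The known guarantees for these rules, however, deteriorate exponentially with the network size $n$, both in the convergence time and in the weights that honest nodes receive. We show that the exponential time is real: the trimmed mean and W-MSR need $2^{\Omega(n)}$ rounds on an undirected graph of bounded degree, even when no node is faulty. We then remove both losses with an anonymous local algorithm, \tf. On every network satisfying the 2012 condition it reaches $\epsilon$-consensus in $(n-1)\lceil\log_2(1/\epsilon)\rceil$ rounds. It extends to time-varying graphs and to vector inputs. For scalar convex costs, $O(n\log(1/\epsilon))$ rounds suffice to minimize a combination of the honest costs in which $\gamma$ nodes have weight at least $1/(2\gamma)$, where $\gamma$ is the size of the smallest cohesive set. Such weights were previously known for complete graphs. Matching lower bounds show that the order $n\log(1/\epsilon)$ and the constant $1/2$ are both optimal in the worst case among anonymous algorithms.
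\end{abstract}

\section{Introduction}

We study optimization over a directed network of $n$ nodes, of which an unknown subset $\cH$ is honest:
\begin{equation}\label{eq:prob}
\min_{x\in\RR}\ h_\alpha(x):=\sum_{i\in\cH}\alpha_ih_i(x),\qquad \alpha_i\ge0,\quad\sum_{i\in\cH}\alpha_i=1 .
\end{equation}
The convex cost $h_i$ is private to node $i$. The remaining nodes are Byzantine, so they may send arbitrary and inconsistent messages. Each honest node has at most $f$ of them as in-neighbors. Uniform weights cannot be guaranteed under such faults \cite{SV16}. Following Su and Vaidya, we therefore call $\alpha$ \emph{$(\beta,k)$-admissible} if at least $k$ of its entries are at least $\beta$. The goal is to solve \eqref{eq:prob} for some admissible $\alpha$, with $\beta$ and $k$ as large as possible.

The underlying primitive is \emph{$\epsilon$-consensus}. Honest nodes hold inputs in $\RR^d$. They must output points that lie in the convex hull of the honest inputs and are within $\epsilon$ of each other.

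\subsection{Complete networks are well understood}
On a complete graph, nodes that discard the $f$ largest and $f$ smallest received values and average suitably among the rest reach $\epsilon$-consensus in $O(\log(1/\epsilon))$ rounds \cite{DLPSW}. For \eqref{eq:prob}, Su and Vaidya \cite{SV16} obtain $k=|\cH|-f$ and $\beta=1/(2k)$, and they show that this $k$ cannot be increased.

\subsection{Incomplete networks have only exponential guarantees}
For general digraphs, Vaidya, Tseng and Liang \cite{VTL} found the exact condition under which an iterative local rule can converge. LeBlanc et al.\ \cite{LZKS} did the same for their W-MSR rule when faulty nodes must broadcast. Vaidya \cite{V14} gave a sufficient condition for vector inputs.

These analyses follow one value along a path of up to $n$ nodes and lose a mixing coefficient $\lambda\le1/2$ at every step. The resulting time bounds contain a factor such as $\lambda^{-n}$. For the same reason, the weight $\beta$ guaranteed for \eqref{eq:prob} on incomplete graphs is exponentially small \cite{SV21}. To our knowledge, three questions have remained open.
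\begin{itemize}
\item Is the exponential time of the standard rules a defect of the rules or of their analysis?
\item What is the optimal convergence time of a local algorithm on the networks of \cite{VTL}?
\item Can incomplete networks offer weights as large as those on complete networks?
\end{itemize}

\subsection{Main results}
We answer all three questions for \emph{anonymous} algorithms, which use neither identifiers nor labels on incoming links. Table~\ref{tab} summarizes the answers.

\subsubsection{The standard rules are exponentially slow}
Trimming allows a node to ignore a neighbor that does not ignore it. An undirected graph can therefore behave like a highly unbalanced digraph. Theorem~\ref{thm:exp} uses this to prove a $2^{\Omega(n)}$ lower bound for every rule that moves into the interior of the trimmed interval.

\subsubsection{Lower bounds}
With one Byzantine node on a static graph, every anonymous algorithm needs $\Omega(n\log(1/\epsilon))$ rounds in the worst case, however much memory it uses (Theorem~\ref{thm:time}). No anonymous algorithm can guarantee $\gamma$ weights of size more than $(1/2+o(1))/\gamma$ on all networks (Theorem~\ref{thm:weight}). Here $\gamma$ is the network parameter of Definition~\ref{def:coh}.

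\subsubsection{Optimal algorithms}
\tf\ spreads trimmed extremes for $n-1$ rounds and averages only once, so no influence is lost along paths. It attains both lower bounds, for consensus (Theorem~\ref{thm:cons}) and for optimization (Theorem~\ref{thm:opt}). Compared with the memoryless rules of \cite{VTL,LZKS}, it needs two registers instead of one, a round counter, and an upper bound on $n$. It needs no other information about the graph.

\begin{table}[t]
\centering
\caption{Guarantees on incomplete networks for inputs of unit range. The first row is for mixing coefficients at least $\lambda$. The last two rows are worst-case limits.}\label{tab}
\begin{tabular}{lcc}
\toprule
Algorithm & Rounds for $\epsilon$-consensus & Weight on $\gamma$ honest nodes\\
\midrule
Trimmed mean \cite{VTL,SV21} & $O(n\lambda^{-n}\log(1/\epsilon))$ & exponentially small\\
\tf, $d=1$ (ours) & $(n-1)\lceil\log_2(1/\epsilon)\rceil$ & $1/(2\gamma)$\\
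\tf, any $d$ (ours) & $d(n-1)\lceil\log_2(1/\epsilon)\rceil$ & --\\
Polytope variant, any $d$ (ours) & $O(n\log(1/\epsilon))$ & --\\
\midrule
Trimmed mean and W-MSR (ours) & at least $2^{\Omega(n)}$ & --\\
All anonymous algorithms (ours) & $\Omega(n\log(1/\epsilon))$ & at most $(1/2+o(1))/\gamma$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
The closest algorithm is the amortized midpoint rule of Charron-Bost, F\"ugger and Nowak \cite{CFN}. It floods minima and maxima in rooted dynamic networks that have no Byzantine nodes. \tf\ has the same phase structure and reduces to that rule when $f=0$ and $d=1$. We show that the structure survives trimming under the tight graph conditions, and that it also controls the weights. A nearly matching lower bound for the fault-free dynamic setting is in \cite{FNS}.

Accepting a value on the word of $f+1$ neighbors is the principle of certified propagation \cite{Koo}, and trimmed maxima appear in \cite{NID}. Safe areas for vector inputs, and agreement on one coordinate at a time, come from \cite{MHVG}. Finite-time resilient consensus in continuous time is studied in \cite{UP}. Exact consensus on digraphs is possible with identifiers, relaying and knowledge of the topology \cite{TV15}, which are unavailable here. Sundaram and Gharesifard \cite{SG} show that trimmed gradient dynamics converge to the convex hull of the honest minimizers.

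Linear averaging on digraphs can be exponentially slow \cite{OT}. Liang et al.\ \cite{LHXY} measure the imbalance of a digraph by the skewness of its equilibrium vector, and give a directed chain on which this vector decays geometrically. The graph in Theorem~\ref{thm:exp} reproduces a chain of that type with undirected edges. Theorem~\ref{thm:time} uses the cloning of honest processes familiar from agreement with homonyms \cite{DFG}. Theorem~\ref{thm:weight} uses the inability of anonymous broadcast networks to detect multiplicities \cite{HT}.

\subsection{Notations}
In round $t$, messages travel along the edges of a digraph $G_t$, at most one per edge. Malformed messages are discarded. Minima, maxima and convex hulls of node variables range over $\cH$. The \emph{spread} of scalars $(x_i)$ is $\max_ix_i-\min_ix_i$. We write $\mathbf 1_\Gamma$ for the indicator vector of $\Gamma\subseteq\cH$, and $e_1,\dots,e_d$ for the standard basis of $\RR^d$.

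\section{Cohesive sets and safe points}\label{sec:prelim}

\subsection{The network condition}
\begin{definition}[\textsc{Cohesion}]\label{def:coh}
A nonempty set $S\subseteq\cH$ is \emph{$q$-cohesive} in $G_t$ if each of its nodes has at most $q$ in-neighbors in $\cH\setminus S$. The \emph{cohesion} $\gamma$ is the smallest size of a set that is $f$-cohesive in some $G_t$.
\end{definition}

\begin{assumption}[\textsc{Resilient network in dimension $d$}]\label{ass}
In every $G_t$, each honest node has at most $f$ faulty in-neighbors, and any two $df$-cohesive sets intersect.
\end{assumption}

A static graph is \emph{$f$-feasible} if Assumption~\ref{ass} holds with $d=1$ for every choice of at most $f$ faulty nodes. This is the necessary and sufficient condition of \cite{VTL}. With $df$ in place of $f$ as the cohesion threshold, it is the sufficient condition of \cite{V14}. The smallest $f$-cohesive set has the same size as the smallest source component of a reduced graph, which is the parameter used in \cite{SV21}.

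For $d=1$, the assumption also covers two other standard models.
\begin{itemize}
\item It holds on $(2f+1)$-robust graphs with at most $f$ faults in each neighborhood \cite{LZKS}. Of any two disjoint sets, one contains a node with $2f+1$ in-neighbors outside its set, and $f+1$ of those are honest.
\item In an asynchronous system, a node proceeds after hearing from all but $f$ of its in-neighbors. Let $G_t$ consist of the edges it actually uses. A set that is $f$-cohesive in $G_t$ is $2f$-cohesive in the underlying graph, so it suffices that any two sets of the latter kind intersect.
\end{itemize}

\subsection{Safe points}
A node that holds $y$ and receives $y_1,\dots,y_k\in\RR^d$ can trust every point of
\begin{equation}\label{eq:safe}
\Safe(y;y_1,\dots,y_k):=\bigcap_{J\subseteq\{1,\dots,k\},\ |J|\ge k-f}\conv\big(\{y\}\cup\{y_j:j\in J\}\big).
\end{equation}
For $d=1$ this is the \emph{trimmed interval} $[\mathrm{lo},\mathrm{hi}]$. Here $\mathrm{lo}$ is the minimum of $y$ and the $(f+1)$-th smallest received value, and $\mathrm{hi}$ is the maximum of $y$ and the $(f+1)$-th largest. If $k\le f$, the interval is $\{y\}$.

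\begin{lemma}\label{lem:safe}
The set \eqref{eq:safe} is compact and convex, contains $y$, and has the following properties.
\begin{enumerate}
\item If at most $f$ senders are faulty, it lies in the convex hull of $y$ and the honest $y_j$.
\item If $\ip{u}{y_j}\ge\theta$ for at least $df+1$ indices $j$, it contains a point $p$ with $\ip{u}{p}\ge\theta$.
\end{enumerate}
\end{lemma}

By the second statement, a node with enough support can move all the way to the level $\theta$, and not just a fraction of the way.

\subsection{Interior rules can be exponentially slow}
Let $0<\lambda\le1/2$. A scalar rule is \emph{$\lambda$-interior} if each node sends its current value, and its next value satisfies
\[
\mathrm{lo}+\lambda(\mathrm{hi}-\mathrm{lo})\ \le\ x^+\ \le\ \mathrm{hi}-\lambda(\mathrm{hi}-\mathrm{lo}).
\]
The trimmed mean and W-MSR are $\lambda$-interior when their coefficients are at least $\lambda$, because $\mathrm{lo}$ and $\mathrm{hi}$ are the extreme values they retain. The trimmed midpoint is $1/2$-interior.

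\begin{theorem}\label{thm:exp}
For every $L\ge1$ there is a $1$-feasible undirected graph with $n=9L+9$ nodes and maximum degree at most $13$, together with inputs in $\{0,1\}$, such that the following holds. Even if no node is faulty, every $\lambda$-interior rule with $f=1$ needs at least $\frac12(1-\lambda)^{-L}$ rounds to reduce the spread to $1/2$.
\end{theorem}

\section{Lower bounds for anonymous algorithms}

\subsection{Assumptions}
\noindent\textbf{Network class.} The graphs in this section are static and $f$-feasible, and the faulty set does not change during an execution.

\smallskip
\noindent\textbf{Algorithm class.} An algorithm is \emph{anonymous} if all honest nodes run one deterministic program of the following form. A node's initial state is determined by its input. In each round it sends one message, determined by its state, to all its out-neighbors. Its next state is a function of its state, the round number and the multiset of messages received. States and messages may be arbitrarily large. The program may depend on $n$, $f$ and even the graph, but a node is not told its position.

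\subsection{Lower bounds}
\begin{theorem}[\textsc{Time}]\label{thm:time}
For every $L\ge1$ there is a $1$-feasible digraph with $n=12L+4$ nodes on which every anonymous algorithm that solves $\epsilon$-consensus in $T$ rounds, for inputs in $\{0,1\}$ and one Byzantine node, satisfies
\[
T\ \ge\ \frac n{12}\Big(\log_4\frac1\epsilon-2\Big).
\]
\end{theorem}

\begin{theorem}[\textsc{Weights}]\label{thm:weight}
Fix $f\ge0$. For all large $n$ there is an $f$-feasible digraph on $n$ nodes whose cohesion without faults is $\gamma=n-O(\sqrt n)$, with the following property. Suppose that in all fault-free executions with inputs in $\{0,1\}$, every output of an anonymous algorithm is within $\epsilon$ of a $(\beta,\gamma)$-admissible average of the inputs. Then
\[
\beta\ \le\ \big(1+O(n^{-1/2})\big)\frac{1/2+\epsilon}{\gamma}.
\]
\end{theorem}

\noindent\textbf{Consequences for optimization.} For $h_i(x)=(x-b_i)^2/2$, the minimizer of $h_\alpha$ is $\sum_i\alpha_ib_i$. Theorem~\ref{thm:weight} therefore applies to \eqref{eq:prob} directly. Appendix~\ref{app:time} shows that the order of the bound in Theorem~\ref{thm:time} carries over as well.

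\smallskip
\noindent\textbf{Necessity of $\gamma$.} On any static graph, give input $0$ to a smallest $f$-cohesive set $S$ and input $1$ to the other honest nodes. Let the faulty nodes be silent. Every trimmed interval in $S$ then equals $\{0\}$. Consequently, an algorithm whose registers start at the input and move within trimmed intervals never leaves $0$ on $S$. Its consensus value gives positive weight to at most $\gamma$ nodes.

\section{Trim-Flood algorithms}

\subsection{Consensus}
Algorithm~\ref{alg:tf} describes one phase. Ties are broken lexicographically. For $d=1$ we take $u=1$, and each update is a single order statistic. For $d>1$ each update is a linear program, whose size is polynomial for fixed $f$.

\begin{algorithm}[t]
\caption{\tf$(x,u)$ at an honest node $i$}\label{alg:tf}
\begin{algorithmic}
\STATE Set $m_i=M_i=x_i$;
\FOR{$n-1$ rounds}
\STATE Send $(m_i,M_i)$ and receive pairs $(m_j,M_j)$;
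\STATE Replace $m_i$ by a minimizer of $\ip u\cdot$ over $\Safe(m_i;\text{the received }m_j)$;
\STATE Replace $M_i$ by a maximizer of $\ip u\cdot$ over $\Safe(M_i;\text{the received }M_j)$;
\ENDFOR
\STATE Return $x_i^+=(m_i+M_i)/2$.
\end{algorithmic}
\end{algorithm}

Let $\cA$ be the set of $(1/(2\gamma),\gamma)$-admissible weight vectors. For scalars $x=(x_i)$, put $\cA(x):=\{\sum_i\alpha_ix_i:\alpha\in\cA\}$.

\begin{lemma}\label{lem:phase}
Under Assumption~\ref{ass}, one phase has the following properties.
\begin{enumerate}
\item Every $x_i^+$ lies in $\conv\{x_j\}$.
\item The spread of $(\ip u{x_i^+})$ is at most half the spread of $(\ip u{x_i})$.
\item For $d=1$, the set $\cA(x)$ is an interval that contains every $x_i^+$.
\end{enumerate}
\end{lemma}

\begin{theorem}[\textsc{Convergence of Trim-Flood}]\label{thm:cons}
Let Assumption~\ref{ass} hold, and let the honest inputs $x$ have $\ell_\infty$-diameter at most $\Delta>\epsilon$. Run phases with $u=e_1,\dots,e_d$ in cyclic order. After
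\[
d\,(n-1)\,\lceil\log_2(\Delta/\epsilon)\rceil
\]
rounds, the honest values lie in the convex hull of the honest inputs and are within $\epsilon$ of each other in $\ell_\infty$. For $d=1$ they also lie in $\cA(x)$.
\end{theorem}

\noindent\textbf{Knowledge of the network.} The nodes never use $\gamma$, and $n$ may be replaced by any upper bound. If no bound is known, the values can still be made to converge, because the first statement of Lemma~\ref{lem:phase} holds for phases of any length. In epoch $j$, run $2^{j-i}$ phases of length $2^i$ for each $i\le j$, cycling through the directions. The accuracy of Theorem~\ref{thm:cons} is then reached within $O(T\log T)$ rounds, where $T$ is the bound stated there.

\smallskip
\noindent\textbf{Two extensions.} The first removes the factor $d$ at the price of larger messages.

\begin{proposition}\label{prop:poly}
Under Assumption~\ref{ass}, an anonymous algorithm whose messages are polytopes solves $\epsilon$-consensus in the Euclidean norm in $(n-1)\lceil2\log_{3/2}(\Delta/\epsilon)\rceil$ rounds. Here $\Delta>\epsilon$ bounds the Euclidean diameter of the honest inputs.
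\end{proposition}

The second covers the tight condition of \cite{LZKS} for faulty nodes that cannot equivocate. Call a node of a set \emph{exposed} if it has at least $f+1$ in-neighbors outside that set. A graph is \emph{$(f+1,f+1)$-robust} if, for any two disjoint nonempty sets, either one of them consists of exposed nodes or together they contain at least $f+1$ exposed nodes.

\begin{proposition}\label{prop:mal}
Let $d=1$ and let the graph be static and $(f+1,f+1)$-robust. Suppose that at most $f$ nodes are faulty, and that in every round each of them sends the same pair to all its out-neighbors. If receivers sort each pair increasingly, then Lemma~\ref{lem:phase} and Theorems~\ref{thm:cons} and~\ref{thm:opt} hold without Assumption~\ref{ass}.
\end{proposition}

\subsection{Optimization}
Assume that each honest $h_i:\RR\to\RR$ is convex and has a minimizer, and that all its minimizers lie in a known interval $[a,b]$. No smoothness is required. The set of acceptable answers is
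\[
Y:=\bigcup_{\alpha\in\cA}\arg\min h_\alpha .
\]
Algorithm~\ref{alg:opt} performs a bisection that tolerates disagreement. One phase is applied to the subgradients, and two more phases bring the iterates together again.

\begin{algorithm}[t]
\caption{\textsc{Trim-Bisect} at an honest node $i$}\label{alg:opt}
\begin{algorithmic}
\STATE Set $x_i=(a+b)/2$;
\FOR{$k=0,1,\dots,K-1$}
\STATE Let $r_k=(3/4)^k(b-a)/2$ and pick $g_i\in\partial h_i(x_i)$;
\STATE Obtain $\hat g_i$ by running one phase of \tf\ on $(g_j)$;
\STATE Let $z_i=x_i-(r_k/4)\operatorname{sign}(\hat g_i)$;
\STATE Obtain the new $x_i$ by running two phases of \tf\ on $(z_j)$;
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\textsc{Convergence of Trim-Bisect}]\label{thm:opt}
Let Assumption~\ref{ass} hold with $d=1$, let $0<\epsilon<(b-a)/2$, and set $K=\lceil\log_{4/3}\frac{b-a}{2\epsilon}\rceil$. After $3(n-1)K$ rounds and $K$ subgradient evaluations per node, all honest $i,j$ satisfy
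\[
\dist(x_i,Y)\le\epsilon\qquad\text{and}\qquad|x_i-x_j|\le\epsilon .
\]
\end{theorem}

By Theorems~\ref{thm:time} and~\ref{thm:weight}, the number of rounds is optimal up to a constant factor and the weight $1/(2\gamma)$ is asymptotically optimal, both in the worst case over networks.

\section{Examples}

\subsection{A family of slow undirected networks}\label{sec:ladder}
The graph of Theorem~\ref{thm:exp} consists of a clique $A_0$ with nine nodes, layers $A_1,\dots,A_L$ with three nodes each, and layers $B_1,\dots,B_L$ with six nodes each. Its other edges are as follows.
\begin{itemize}
\item For $1\le j<L$, join $A_j$ completely to $A_{j+1}$, and $B_j$ completely to $B_{j+1}$. Also join $A_L$ completely to $B_L$.
\item Split $A_0$ into three triples, and join each node of $A_1$ to its own triple.
\item For $1\le j<L$, split $B_j$ into three pairs, and join each node of $A_j$ to its own pair.
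\end{itemize}
For $j<L$, a node of $B_j$ trims away its single neighbor in $A_j$. A node of $A_j$ cannot trim away both of its neighbors in $B_j$. Each layer $A_j$ is thus pulled toward the $B$-layers, and the influence of $A_0$ decays geometrically in $j$.

With equal coefficients we may take $\lambda=1/14$. For $L=200$, Theorem~\ref{thm:exp} shows that W-MSR needs more than $10^6$ rounds to halve the spread, and that the trimmed midpoint needs at least $2^{199}$. One phase of \tf\ halves it in $1808$ rounds.

\subsection{Complete networks}
In a complete graph, a nonempty set $S$ is $f$-cohesive exactly when $|\cH\setminus S|\le f$. Hence $\gamma=|\cH|-f$, and Theorem~\ref{thm:opt} gives the same weights as \cite{SV16}.

\section{Conclusion}
Trimming followed by averaging can be exponentially slow on networks where Byzantine consensus is solvable. The loss disappears when nodes flood trimmed extremes and average once per phase. This yields the optimal worst-case time $\Theta(n\log(1/\epsilon))$ for anonymous algorithms, and extends the weights known for complete graphs to all feasible digraphs. Our lower bounds do not apply to algorithms with identifiers, and our optimization result is limited to scalar decision variables.

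\appendix

\section{Proof of Lemma~\ref{lem:safe}}
The set \eqref{eq:safe} is an intersection of polytopes that contain $y$. The first statement follows by taking $J$ to be the set of honest senders.

For the second statement we may assume $\ip uy<\theta$. Let $P$ be a set of $df+1$ indices with $\ip u{y_j}\ge\theta$. For $j\in P$, let $p_j$ be the point where the segment $[y,y_j]$ meets the hyperplane $E=\{p:\ip up=\theta\}$. For each $J$ in \eqref{eq:safe}, put $C_J=\conv\{p_j:j\in P\cap J\}$. Then
\[
C_J\subseteq E\cap\conv\big(\{y\}\cup\{y_j:j\in J\}\big).
\]
Any $d$ of the sets $J$ omit at most $df$ indices in total, so the corresponding sets $C_J$ share some $p_j$. Since $E$ has dimension $d-1$, Helly's theorem gives a point common to all the $C_J$. This point lies in \eqref{eq:safe} and in $E$. \qed

\section{Convergence of \tf}\label{app:tf}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
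\emph{Statement 1.} By Lemma~\ref{lem:safe}(1) and induction, all honest registers stay in $\conv\{x_j\}$. So do their midpoints.

\emph{Statement 2.} A safe set contains the node's own point. Hence $\ip u{M_i}$ never decreases, $\ip u{m_i}$ never increases, and $\ip u{m_i}\le\ip u{M_i}$. For a threshold $\theta$, define after $t$ rounds of the phase
\[
A_t=\{i\in\cH:\ip u{M_i}<\theta\},\qquad B_t=\{i\in\cH:\ip u{m_i}>\theta\}.
\]
These sets are disjoint and can only shrink.

Suppose $A_t$ is nonempty and not $df$-cohesive in the next round's graph. Then one of its nodes has $df+1$ honest in-neighbors $j$ with $\ip u{M_j}\ge\theta$. By Lemma~\ref{lem:safe}(2), that node leaves $A_t$. The same holds for $B_t$, with $-u$ in place of $u$.

While both sets are nonempty, Assumption~\ref{ass} says that at least one of them is not $df$-cohesive. So $|A_t|+|B_t|$ decreases in each such round. This sum starts at most at $n$, and is at least $2$ while both sets are nonempty. One of the sets is therefore empty after $n-1$ rounds. As $\theta$ was arbitrary, at the end of the phase
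\begin{equation}\label{eq:overlap}
\ip u{m_i}\le\ip u{M_j}\qquad\text{for all }i,j\in\cH .
\end{equation}
Let $w$ be the spread of $(\ip u{x_i})$. By \eqref{eq:overlap}, and because all registers lie in $\conv\{x_j\}$,
\[
\ip u{x_i^+-x_j^+}=\tfrac12\ip u{m_i-M_j}+\tfrac12\ip u{M_i-m_j}\le\tfrac12w .
\]

\emph{Statement 3.} The set $\cA$ is the union, over all $\Gamma\subseteq\cH$ of size $\gamma$, of the convex sets of weight vectors with $\alpha_j\ge1/(2\gamma)$ on $\Gamma$. The sets for $\Gamma$ and $\Gamma'$ share the vector $(\mathbf 1_\Gamma+\mathbf 1_{\Gamma'})/(2\gamma)$. Thus $\cA$ is connected and $\cA(x)$ is an interval.

Now let $\theta$ be the $\gamma$-th smallest honest value. Then $|A_0|<\gamma$, so no $A_t$ is $f$-cohesive. Hence $A_t$ loses a node in every round until it is empty, which takes at most $\gamma-1\le n-1$ rounds. At the end of the phase, $M_i\ge\theta$ and $m_i\ge\min_jx_j$. If $\Gamma$ indexes the $\gamma$ smallest values, then
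\[
x_i^+\ \ge\ \frac12\min_jx_j+\frac\theta2\ \ge\ \frac12\min_jx_j+\frac1{2\gamma}\sum_{j\in\Gamma}x_j .
\]
The right-hand side belongs to $\cA(x)$. Symmetrically, $x_i^+$ is at most some element of $\cA(x)$. Therefore $x_i^+\in\cA(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By statement 1, the convex hull of the honest values never grows, so the spread of no coordinate increases. By statement 2, each cycle of $d$ phases halves the spread of every coordinate. For $d=1$, the first phase places all values in the interval $\cA(x)$, and statement 1 keeps them there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Node $i$ starts a phase with $K_i=\{x_i\}$. For $n-1$ rounds it sends $K_i$ and updates
\[
K_i\leftarrow\bigcap_J\conv\Big(K_i\cup\bigcup_{j\in J}K_j\Big),
\]
where $J$ ranges over the collections of received nonempty polytopes that omit at most $f$ of them. The honest polytopes only grow, and they stay in $\conv\{x_j\}$. The new $K_i$ contains $\Safe(y;(y_j))$ for every choice of $y\in K_i$ and $y_j\in K_j$.

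Fix $u$ and $\theta$. The counting argument for \eqref{eq:overlap} applies to the sets $\{i:\max_{K_i}\ip u\cdot<\theta\}$ and $\{i:\min_{K_i}\ip u\cdot>\theta\}$. At the end of the phase, no hyperplane strictly separates two honest polytopes. Any two of them therefore intersect.

Node $i$ now moves to the center $c_i$ of the smallest ball containing $K_i$. This is the circumcenter rule of \cite{AOSY}; dimension-free contraction from pairwise intersections is due to \cite{FN}. Let $\rho_i$ be the radius of the ball. The center is the mean of a random point $p_i\in K_i$ with $\|p_i-c_i\|=\rho_i$, so in particular $c_i\in K_i$. Since $K_i$ meets $K_j$, we have $\|c_i-c_j\|\le\rho_i+\rho_j$. Let $D$ be the diameter of the honest values at the start of the phase. For independent $p_i$ and $p_j$,
\[
D^2\ \ge\ \mathbb E\|p_i-p_j\|^2=\|c_i-c_j\|^2+\rho_i^2+\rho_j^2\ \ge\ \tfrac32\|c_i-c_j\|^2 .
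\]
Each phase thus multiplies the diameter by at most $\sqrt{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mal}]
Sorting does not change honest pairs. The intersection property in Assumption~\ref{ass} was used only to show that $|A_t|+|B_t|$ decreases while both sets are nonempty, so we reprove that step.

Add to $A_t$ the faulty nodes whose sorted pair has $M<\theta$, and add to $B_t$ those with $m>\theta$. The enlarged sets are disjoint, and each contains an honest node. In either case of the definition of robustness, some exposed node is honest. If it lies in $A_t$, it receives $f+1$ values $M\ge\theta$ and leaves by Lemma~\ref{lem:safe}(2). The case of $B_t$ is symmetric.
\end{proof}

\section{Convergence of \textsc{Trim-Bisect}}
\begin{proof}[Proof of Theorem~\ref{thm:opt}]
All subgradients of the $h_i$ are negative to the left of $a$ and positive to the right of $b$. Every $h_\alpha$ therefore has a minimizer, and $\emptyset\ne Y\subseteq[a,b]$.

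\emph{The set $Y$ is an interval.} Let $y_0<x<y_1$, where $y_0$ minimizes $h_{\alpha^0}$, $y_1$ minimizes $h_{\alpha^1}$, and $\alpha^0,\alpha^1\in\cA$. Pick $g_j\in\partial h_j(x)$. Monotonicity of subgradients gives $\sum_j\alpha^0_jg_j\ge0\ge\sum_j\alpha^1_jg_j$. Since $\cA(g)$ is an interval, it contains $0$. Hence $x\in Y$.

\emph{The invariant.} Put $y^-=\inf Y$ and $y^+=\sup Y$. We show that at the start of iteration $k$,
\begin{equation}\label{eq:inv}
\max_i\dist(x_i,Y)\le r_k\qquad\text{and}\qquad\max_ix_i-\min_ix_i\le r_k/2 .
\end{equation}
This holds for $k=0$. Assume it for $k$, and write $r=r_k$. We first bound $\dist(z_i,Y)$ in three cases.
\begin{itemize}
\item Suppose $\bar x:=\max_jx_j<y^-$. By Lemma~\ref{lem:phase}(3), $\hat g_i=\sum_j\alpha_jg_j$ for some $\alpha\in\cA$, which may depend on $i$. By convexity, this sum is at most the right derivative of $h_\alpha$ at $\bar x$. That derivative is negative, because $\bar x$ lies strictly to the left of all minimizers of $h_\alpha$. So $z_i=x_i+r/4$ lies in $[y^--3r/4,\ y^-+r/4]$.
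\item The case $\min_jx_j>y^+$ is symmetric.
\item Otherwise $[\min_jx_j,\max_jx_j]$ meets $[y^-,y^+]$. Then $\dist(x_i,Y)\le r/2$, and $z_i$ is within $r/4$ of $x_i$.
\end{itemize}
In every case $\dist(z_i,Y)\le3r/4=r_{k+1}$. The points within $r_{k+1}$ of $Y$ form an interval, so Lemma~\ref{lem:phase}(1) preserves this bound through the next two phases.

The spread of $(z_i)$ is at most $r/2+2\cdot r/4=r$. By Lemma~\ref{lem:phase}(2), two phases reduce it to at most $r/4\le r_{k+1}/2$. This proves \eqref{eq:inv} for $k+1$. Finally, $r_K\le\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}
We use the graph of Section~\ref{sec:ladder} and write $B=B_1\cup\dots\cup B_L$.

\emph{Feasibility.} Fix at most one faulty node, and let $S$ be $1$-cohesive. A node of $S$ has at most two neighbors outside $S$, so any three of its neighbors include a member of $S$. Consequently:
\begin{itemize}
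\item if $S$ meets $B_j$ with $j<L$, it meets $B_{j+1}$;
\item if $S$ meets $B_L$, it meets $A_L$;
\item if $S$ meets $A_j$ with $j\ge1$, it meets $A_{j-1}$.
\end{itemize}
Thus $S$ contains a node of $A_0$, together with at least six of that node's eight neighbors in $A_0$. Any two such sets intersect, since $|A_0|=9$.

\emph{Dynamics.} Give input $1$ to $A_0$ and input $0$ to all other nodes. A node of $A_0$ has only one neighbor outside $A_0$. Its trimmed interval is therefore $\{1\}$ in every round.

Put $q=1-\lambda$ and $b_t=tq^L$. We claim that after $t$ rounds, values in $B$ are at most $b_t$ and values in $A_j$ are at most $b_t+q^j$, for $0\le j\le L$. This holds for $t=0$, and it always holds on $A_0$. Assume it for $t$.
\begin{itemize}
\item A node of $A_j$ with $j\ge1$ has $\mathrm{hi}\le b_t+q^{j-1}$. It has at least two neighbors in $B$, so $\mathrm{lo}\le b_t$. Its next value is at most $\lambda\,\mathrm{lo}+q\,\mathrm{hi}\le b_t+q^j$.
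\item A node of $B_j$ with $j<L$ has only one neighbor outside $B$, so $\mathrm{hi}\le b_t$.
\item A node of $B_L$ has $\mathrm{hi}\le b_t+q^L=b_{t+1}$.
\end{itemize}
The claim follows. The spread after $t$ rounds is at least $1-tq^L$, which exceeds $1/2$ whenever $t<q^{-L}/2$. \qed

\section{Proof of Theorem~\ref{thm:time}}\label{app:time}
The graph has four \emph{core} nodes $c_1,\dots,c_4$. Each $c_a$ has its own \emph{lane}, made of $L$ layers of three nodes. A node in the first layer of a lane hears all four core nodes. A node in a later layer hears the three nodes of the preceding layer. The node $c_a$ hears the last layer of its own lane. The proof has four steps.

\smallskip
\noindent(Step 1: feasibility.) Fix at most one faulty node, and let $S$ be $1$-cohesive. Any three in-neighbors of a node of $S$ include a member of $S$. Following edges backward, we find a node of $S$ in the first layer of some lane. Hence $S$ contains all but at most one of the honest core nodes. There are at least three honest core nodes, so any two such sets intersect.

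\smallskip
\noindent(Step 2: blocks of rounds.) Let $c_4$ be faulty. For $a\le3$, let \emph{party $a$} consist of $c_a$ and its lane, with one input shared by all its nodes. Lane $4$ gets the input of party $1$. It sends only to $c_4$, so it does not affect the parties.

Divide time into blocks of $D=L+1$ rounds. A \emph{configuration} is the triple $(s_1,s_2,s_3)$ of party states at the end of a block. A message that enters a lane in round $t$ cannot affect what its core node sends before round $t+L+1$. The $D$ messages that $c_a$ sends during the next block are therefore a function $\mu(s_a)$ of $s_a$ alone.

In each block, the faulty node chooses for each party $a$ a sequence $w_a$ of $D$ messages and sends it to the first layer of lane $a$. The next state of party $a$ depends only on $s_a$ and, round by round, on the multiset formed by $\mu(s_1),\mu(s_2),\mu(s_3),w_a$.

\smallskip
\noindent(Step 3: a chain of configurations.) Call two configurations \emph{adjacent} if they differ in at most one party. We need two facts.
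\begin{enumerate}
\item Any two successors of one configuration are joined by a chain of at most four successors in which consecutive ones are adjacent. To see this, change $w_1,w_2,w_3$ one at a time.
\item Adjacent configurations have adjacent successors. Suppose they differ only in party $a$, whose states are $s_a$ and $s_a'$. Let the faulty node send $\mu(s_a')$ to all lanes from the first configuration, and $\mu(s_a)$ from the second. All first layers then receive the same multisets in both cases, so the other two parties reach the same states.
\end{enumerate}
The party inputs $000,100,110,111$ give a chain of four initial configurations. By the two facts and induction, after $r$ blocks there is a chain of at most $4^{r+1}$ reachable configurations in which consecutive ones are adjacent. Its first member arises from all-zero inputs and its last from all-one inputs.

\smallskip
\noindent(Step 4: outputs.) We may assume that a node keeps its output in its state. Take $r=\lceil T/D\rceil$. In each configuration of the chain, the outputs of $c_1,c_2,c_3$ lie in an interval of length $\epsilon$. Consecutive configurations share an output. The outputs equal $0$ at one end of the chain and $1$ at the other. Hence $4^{r+1}\epsilon\ge1$, and
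\[
T\ \ge\ D(r-1)\ \ge\ D\Big(\log_4\frac1\epsilon-2\Big).
\]
Since $D\ge n/12$, the theorem follows; it is trivial when the last factor is negative.

For \eqref{eq:prob} with costs $(x-b_i)^2/2$, the outputs at the two ends are only required to be within $\epsilon$ of $0$ and $1$. This gives $(4^{r+1}+2)\epsilon\ge1$, and so again $T=\Omega(n\log(1/\epsilon))$ as $\epsilon\to0$. \qed

\section{Proof of Theorem~\ref{thm:weight}}
Let $k=\lceil\sqrt n\rceil$, with $n$ large enough that $k>2f$ and $n\ge2k+2$. Split the nodes into a part $P$ of size $k+1$ and a part $Q$ of size $n-k-1$, and order each part cyclically. Every node hears its $k$ predecessors in its own part and any $k$ nodes of the other part.

\emph{Cohesion.} Fix at most $f$ faulty nodes, and let $S$ be $f$-cohesive. A node of $S$ has at most $2f<k$ in-neighbors outside $S$, so $S$ meets $Q$. From a node of $S\cap Q$, jump to the farthest of its $k$ predecessors that belongs to $S$. The jump has length at least $k-2f$, and it passes over at most $2f$ nodes outside $S$. After $\lceil|Q|/(k-2f)\rceil$ jumps we have gone around $Q$. Therefore
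\[
|S|\ \ge\ |Q|-2f\Big\lceil\frac{|Q|}{k-2f}\Big\rceil=n-O(\sqrt n).
\]
For large $n$ this exceeds $n/2$. The graph is thus $f$-feasible, and $\gamma=n-O(\sqrt n)$.

\emph{Two executions.} Consider two fault-free executions. In the first, $P$ has input $0$ and $Q$ has input $1$. In the second, the inputs are exchanged. In both, every node hears $k$ nodes with its own input and $k$ nodes with the other input. By induction on the rounds, the state of a node depends only on its input and the round number, and this dependence is the same in the two executions. So all nodes with input $1$ produce the same output $z$ in both.

A $(\beta,\gamma)$-admissible vector puts total weight at least $\beta(\gamma-k-1)$ on $Q$. The two executions therefore give
\[
\beta(\gamma-k-1)-\epsilon\ \le\ z\ \le\ 1-\beta(\gamma-k-1)+\epsilon .
\]
Hence $\beta\le(1/2+\epsilon)/(\gamma-k-1)$, and $\gamma/(\gamma-k-1)=1+O(n^{-1/2})$. \qed

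\end{document}
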